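\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmpl}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zpp}{\mathbb{Z}_{>0}}
\newcommand{\UT}{\mathsf{UT}}
\newcommand{\PI}{\operatorname{PI}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\sgmG}{\langle\mathcal{G}\rangle}
\newcommand{\mun}{\mathfrak{u}(n)}
\newcommand{\bl}{\boldsymbol{\ell}}

\title{The Identity Problem in unitriangular groups via growth}
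\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong proved that, for rational unitriangular matrix groups of nilpotency class at most ten, one can find in polynomial time the generators of a given semigroup that are invertible in it. This solves the Identity Problem and the Group Problem in those groups. We give a short proof, valid in every class and with the dimension as part of the input. It rests on one telescoping inequality, which shows the following. If finitely many elements of a group of subexponential growth satisfy a relation in which each has positive exponent sum, then the semigroup they generate is a group. The inequality replaces both the computer-assisted identities of the original proof and the inductive construction of positive words in the later proofs of Shafrir and of Bodart, Ciobanu and Metcalfe.
\end{abstract}

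\section{Introduction}

\paragraph*{Algorithmic problems in matrix semigroups.}
Let $\mG=\{A_1,\ldots,A_K\}$ be a non-empty subset of a group with neutral element $I$. We write $\sgmG$ for the semigroup of non-empty products of elements of $\mG$, and $\sgmG_{grp}$ for the subgroup generated by $\mG$. Two questions about $\sgmG$ go back to Choffrut and Karhum\"aki~\cite{CK}:
\begin{enumerate}[noitemsep,label=(\roman*)]
\item \emph{(Identity Problem)} Is $I\in\sgmG$?
\item \emph{(Group Problem)} Is $\sgmG$ a group?
\end{enumerate}
They are undecidable for integer matrices of dimension four~\cite{BP}. As in~\cite{Dong}, we treat them together.

\begin{defn}
The \emph{invertible subset} of $\mG$ is $\mG_{inv}\coloneqq\{A\in\mG\mid A^{-1}\in\sgmG\}$.
\end{defn}

A generator $A$ belongs to $\mG_{inv}$ exactly when it occurs in some product of generators equal to $I$. Indeed, $UAV=I$ gives $A^{-1}=VU$, and if $U$ and $V$ are both empty products then $A^{-1}=A$. The converse is clear. So the Identity Problem asks whether $\mG_{inv}\neq\emptyset$, and the Group Problem asks whether $\mG_{inv}=\mG$.

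\paragraph*{Nilpotent groups, unitriangular matrices, and related work.}
Let $\UT(n,\Q)$ be the group of upper triangular $n\times n$ rational matrices whose diagonal entries all equal $1$. Polynomial time algorithms for the Identity Problem were found for commuting matrices~\cite{BBCIL}, for $\UT(3,\Q)$~\cite{KNP} and for $\UT(4,\Z)$~\cite{Dong4}. Dong~\cite[Theorem~2.1]{Dong} then showed that $\mG_{inv}$ is computable in polynomial time in any subgroup of $\UT(n,\Q)$ of nilpotency class at most ten. His algorithm is a sequence of linear programs. Its correctness proof builds a product equal to $I$ from identities between terms of the Baker--Campbell--Hausdorff formula, some of which were found by computer.

Shafrir~\cite{Shafrir} and, independently, Bodart, Ciobanu and Metcalfe~\cite{BCM} proved decidability in all finitely generated nilpotent groups, in polynomial time when the group is fixed. The basis is a \emph{saturation theorem}: a submonoid of such a group that maps onto the abelianization is the whole group. Shafrir's proof is the simplest earlier one that we know. It is an induction on the class, with a second induction over commutators generating the last term of the lower central series. For each of these commutators $z$ it constructs elements $z^{\pm aN^2+bN}$ of the monoid, and then lifts invertibility through the central extension, keeping track of finite index subgroups. The proof in~\cite{BCM} combines the same kind of elements with convexity. Both algorithms compute presentations of subgroups. Bodart and Dong~\cite{BD} extended saturation to all unitriangular groups over number fields, and Abels and Vinberg~\cite{AV} had earlier proved a related theorem on closed subsemigroups of nilpotent Lie groups.

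\paragraph*{Main contribution.}
The proofs just described have to manufacture identities without using inverses, one central layer at a time. We avoid this task. We first find a relation in which inverses \emph{are} allowed, provided that each generator occurs more often than its inverse. This is routine. We then show by weighing sets that any such relation forces the semigroup to be a group (Proposition~\ref{prop:main}).

The idea is as follows. Let $M=\sgmG\cup\{I\}$. Replacing $M$ by $MA_i$ removes the set $D_i=M\setminus MA_i$. As we follow a relation, we remove a translate of $D_i$ for each letter $A_i$, add one for each letter $A_i^{-1}$, and come back to $M$. For every $i$, more copies of $D_i$ were removed than added. In a group of subexponential growth this is possible only if all $D_i$ are empty.

This step contains the whole semigroup-theoretic difficulty. It uses no commutators, no central series, no finite index subgroups and no induction, and nilpotency enters it only through growth. The rest of the proof is a classical translation between relations and linear algebra, which we prove in full.

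The weight that we use is due to Jenkins~\cite{Jenkins}; see also~\cite[Lemma~30]{Monod}. That slow growth excludes paradoxical decompositions is an idea of Sierpi\'nski and Rosenblatt (see~\cite{Rosenblatt,Monod}), and Plante~\cite{Plante} used growth in a similar spirit to obtain invariant measures in one-dimensional dynamics. The algorithm and the linear criterion behind it are Dong's. The saturation theorem could be substituted for Proposition~\ref{prop:main} in our argument. What is new, as far as we know, is this proposition and its proof.

\section{Main results}

\begin{thrm}\label{thm:main}
There is a polynomial time algorithm that, given $n$ and a finite set $\mG\subseteq\UT(n,\Q)$, computes the invertible subset of $\mG$.
\end{thrm}

Matrices are given by listing all their entries as fractions in binary. The polynomial depends neither on $n$ nor on the nilpotency class, so Theorem~\ref{thm:main} contains~\cite[Theorem~2.1]{Dong}. Sections~\ref{sec:alg} and~\ref{sec:proof} prove it. In Appendix~\ref{app} we also deduce the following known result~\cite{Shafrir,BCM}, which for class at most ten is~\cite[Corollary~2.2]{Dong}.

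\begin{cor}\label{cor:nilp}
The Identity Problem and the Group Problem are decidable in every nilpotent group given by a finite presentation.
\end{cor}

\section{Preliminaries}

\paragraph*{Words and growth.}
A \emph{word} over $\mG$ is a finite sequence $w$ of formal letters $A_i$ and $A_i^{-1}$. It is \emph{positive} if it has no letter $A_i^{-1}$. Its value in $\sgmG_{grp}$ is denoted by $\pi(w)$. Its \emph{Parikh image} $\PI(w)\in\Z^K$ has as $i$-th coordinate the number of letters $A_i$ minus the number of letters $A_i^{-1}$.

For $g\in\sgmG_{grp}$, let $|g|$ be the least length of a word with value $g$. The group $\sgmG_{grp}$ has \emph{subexponential growth} if the sum of $\lambda^{|g|}$ over all its elements is finite for every $0<\lambda<1$. This holds whenever the number of elements with $|g|\leq r$ is bounded by a polynomial in $r$.

\paragraph*{Lie algebra.}
Let $\mun$ be the space of strictly upper triangular $n\times n$ rational matrices, with bracket $[X,Y]=XY-YX$. Any product of $n$ elements of $\mun$ is zero. The maps
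\[
\log A=\sum_{k=1}^{n-1}\frac{(-1)^{k-1}}{k}(A-I)^k,\qquad e^X=\sum_{k=0}^{n-1}\frac{X^k}{k!}
\]
are inverse bijections between $\UT(n,\Q)$ and $\mun$, and $\log A^t=t\log A$ for $t\in\Z$.

For $\mH\subseteq\mun$, let $[\mH]_k$ be the set of brackets $[\ldots[[X_1,X_2],X_3],\ldots,X_k]$ with all $X_i\in\mH$. Let $\Lie_{\geq k}(\mH)$ be the $\Q$-span of $\bigcup_{j\geq k}[\mH]_j$. When $\mH=\log\mG\coloneqq\{\log A\mid A\in\mG\}$ we just write $\Lie_{\geq k}$. We have $\Lie_{\geq n}=\{0\}$, and the Jacobi identity gives $[\Lie_{\geq j},\Lie_{\geq k}]\subseteq\Lie_{\geq j+k}$.

\paragraph*{The Baker--Campbell--Hausdorff (BCH) formula.}
We need only the first terms of the formula (see~\cite[Chapter~9]{Khukhro}). For $X,Y\in\mun$,
\[
\log(e^Xe^Y)=X+Y+\tfrac12[X,Y]+\cdots,\qquad\text{and hence}\qquad \log(e^Xe^Ye^{-X}e^{-Y})=[X,Y]+\cdots,
\]
where the dots stand for finite rational combinations of brackets of length at least three in $X$ and $Y$. A non-zero bracket of length at least two involves both $X$ and $Y$. So if $\log g\in\Lie_{\geq k}$ and $\log h\in\Lie_{\geq1}$, then
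\begin{align}
\log(gh)&\equiv\log g+\log h &&\pmod{\Lie_{\geq k+1}},\label{eq:prod}\\
\log(ghg^{-1}h^{-1})&\equiv[\log g,\log h] &&\pmod{\Lie_{\geq k+2}}.\label{eq:comm}
\end{align}
Applying \eqref{eq:prod} with $k=1$ letter by letter, we find that every word $w$ with $\PI(w)=(\ell_1,\ldots,\ell_K)$ satisfies
\begin{equation}\label{eq:lin}
\log\pi(w)\equiv\sum_{i=1}^K\ell_i\log A_i\pmod{\Lie_{\geq2}}.
\end{equation}

\section{Polynomial time algorithm for Theorem~\ref{thm:main}}\label{sec:alg}

The algorithm relies on the following criterion, which Dong proved for class at most ten.

\begin{thrm}\label{thm:crit}
Let $\mG=\{A_1,\ldots,A_K\}\subseteq\UT(n,\Q)$. For $\bl=(\ell_1,\ldots,\ell_K)\in\Z^K$, consider the condition
\begin{equation}\label{eq:cond}
\sum_{i=1}^K\ell_i\log A_i\in\Lie_{\geq2}(\log\mG).
\end{equation}
\begin{enumerate}[nosep,label=(\roman*)]
\item If $\pi(w)=I$, then $\bl=\PI(w)$ satisfies \eqref{eq:cond}.
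\item If some $\bl\in\Zpp^K$ satisfies \eqref{eq:cond}, then $\sgmG$ is a group.
\end{enumerate}
\end{thrm}

Part (i) is immediate from \eqref{eq:lin}. Part (ii) is proved in Section~\ref{sec:proof}.

For $S\subseteq\{1,\ldots,K\}$, put $\mG_S\coloneqq\{A_i\mid i\in S\}$ and define the cone
\[
\Lambda(S)\coloneqq\Big\{\bl\in\Q_{\geq0}^S\;\Big|\;\sum_{i\in S}\ell_i\log A_i\in\Lie_{\geq2}(\log\mG_S)\Big\}.
\]

\begin{algorithm}[ht]
\caption{Dong's algorithm for the invertible subset}\label{alg}
\begin{description}[nosep]
\item[Input:] $\mG=\{A_1,\ldots,A_K\}\subseteq\UT(n,\Q)$.
\item[Output:] $\mG_{inv}$.
\end{description}
\begin{enumerate}[nosep,label=\arabic*.]
\item Start with $S\coloneqq\{1,\ldots,K\}$.
\item While some $j\in S$ has $\ell_j=0$ for all $\bl\in\Lambda(S)$, remove one such $j$ from $S$.
\item Return $\mG_S$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:crit}]
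\emph{Correctness.} Let $w$ be a positive word with $\pi(w)=I$. As long as all letters of $w$ lie in $\mG_S$, part (i) applied to $\mG_S$ gives $\PI(w)\in\Lambda(S)$, so the next index removed does not occur in $w$. No letter of $w$ is therefore ever removed, and the output contains $\mG_{inv}$.

Conversely, suppose that the algorithm stops with $S\neq\emptyset$. For each $j\in S$, choose a vector of $\Lambda(S)$ with $\ell_j>0$. Adding these vectors and clearing denominators gives an element of $\Lambda(S)\cap\Zpp^S$. By part (ii), $\langle\mG_S\rangle$ is a group, so $\mG_S\subseteq\mG_{inv}$.

\emph{Complexity.} Gaussian elimination and linear programming over $\Q$ take polynomial time~\cite{Schrijver}. Let $q$ be the product of the denominators in the input. The matrices $X_i\coloneqq n!\,q^n\log A_i$ are integral, and the series for $\log$ computes them in polynomial time. Let $H$ be the largest absolute value of their entries.

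Given $S$, put $W_1\coloneqq\{X_i\mid i\in S\}$, and let $W_{k+1}$ be a maximal linearly independent subset of $\{[Y,X_i]\mid Y\in W_k,\ i\in S\}$. By bilinearity, $W_k$ has the same span as $[\log\mG_S]_k$. Hence $W\coloneqq W_2\cup\cdots\cup W_{n-1}$ spans $\Lie_{\geq2}(\log\mG_S)$. For $k\geq2$, the set $W_k$ has at most $n^2$ elements, and their entries are integers of absolute value at most $(2nH)^k$. So $W$ is computed in polynomial time. An index $j\in S$ can be removed exactly when the linear program
\[
\sum_{i\in S}\ell_iX_i=\sum_{Y\in W}y_Y\,Y,\qquad \ell_i\geq0\ \ (i\in S),\qquad \ell_j\geq1
\]
has no rational solution $(\ell_i),(y_Y)$. The algorithm solves at most $K^2$ such programs.
\end{proof}

\section{Proof of Theorem~\ref{thm:crit}(ii)}\label{sec:proof}

The proof combines one proposition, valid in abstract groups, with two classical lemmas.

\begin{prop}\label{prop:main}
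Let $\mG=\{A_1,\ldots,A_K\}$ generate a group of subexponential growth. If some word $w$ satisfies $\pi(w)=I$ and $\PI(w)\in\Zpp^K$, then $\sgmG$ is a group.
\end{prop}

\begin{lem}\label{lem:growth}
If $\mG\subseteq\UT(n,\Q)$ is finite, then the number of $g\in\sgmG_{grp}$ with $|g|\leq r$ is bounded by a polynomial in $r$.
\end{lem}

\begin{lem}\label{lem:rel}
If $\mG\subseteq\UT(n,\Q)$ and $\bl\in\Z^K$ satisfy \eqref{eq:cond}, then some word $w$ has $\pi(w)=I$ and $\PI(w)\in\Zpp\cdot\bl$.
\end{lem}

Theorem~\ref{thm:crit}(ii) follows at once, since for $\bl\in\Zpp^K$ the two lemmas supply the two hypotheses of the proposition.

\subsection{Proof of Proposition~\ref{prop:main}}

\begin{proof}
Let $M\coloneqq\sgmG\cup\{I\}$ and $D_i\coloneqq M\setminus MA_i$, so that $M$ is the disjoint union of $MA_i$ and $D_i$. Write $w=B_m\cdots B_2B_1$, and let $p_i$ and $q_i$ count its letters $A_i$ and $A_i^{-1}$. Since $p_i>q_i$, we can choose $0<\lambda<1$ such that $\lambda^mp_i>\lambda^{-m}q_i$ for all $i$. For $E\subseteq\sgmG_{grp}$, put
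\[
\mu(E)\coloneqq\sum_{g\in E}\lambda^{|g|}.
\]
This is finite by the growth hypothesis. If $|h|\leq m$, then $|gh|$ and $|g|$ differ by at most $m$, so
\[
\lambda^m\mu(E)\leq\mu(Eh)\leq\lambda^{-m}\mu(E).
\]

Let $h_j\coloneqq\pi(B_j\cdots B_1)$, so that $h_0=h_m=I$ and $|h_j|\leq m$. If $B_j=A_i$, then $Mh_{j-1}$ is the disjoint union of $Mh_j$ and $D_ih_{j-1}$. If $B_j=A_i^{-1}$, then $Mh_j$ is the disjoint union of $Mh_{j-1}$ and $D_ih_j$. Thus
\[
\mu(Mh_{j-1})-\mu(Mh_j)\;\geq\;
\begin{cases}
\lambda^m\mu(D_i)&\text{if }B_j=A_i,\\
-\lambda^{-m}\mu(D_i)&\text{if }B_j=A_i^{-1}.
\end{cases}
\]
Summing over $j=1,\ldots,m$, the left side telescopes, and we get
\[
0\;\geq\;\sum_{i=1}^K\big(\lambda^mp_i-\lambda^{-m}q_i\big)\,\mu(D_i).
\]
All the coefficients are positive, so every $D_i$ is empty. Hence $I\in MA_i\subseteq\sgmG$ for every $i$. This shows that $M=\sgmG$ and that $M$ contains every $A_i^{-1}$.
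\end{proof}

\subsection{Proof of Lemma~\ref{lem:growth}}

This is a special case of Wolf's theorem that finitely generated nilpotent groups have polynomial growth~\cite{Wolf}. For matrices it can be seen directly.

\begin{proof}
Let $P_1,\ldots,P_c$ be all the products of fewer than $n$ matrices of the form $A_i^{\pm1}-I$, including the empty product. An element $g$ with $|g|\leq r$ is a product of at most $r$ factors $I+N$, with each $N$ of the form $A_i^{\pm1}-I$. Expand this product. Terms with $n$ or more factors $N$ vanish. At most $(r+1)^n$ terms remain, and each is one of the $P_s$. So $g=\sum_sa_sP_s$ with integers $0\leq a_s\leq(r+1)^n$, which leaves at most $((r+1)^n+1)^c$ possibilities.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rel}}

This is a standard piece of the Mal'cev correspondence (compare~\cite[Chapter~10]{Khukhro}). It is easy because inverses are available.

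\begin{proof}
Given a bracket $Y\in[\log\mG]_k$, form a word $c_Y$ by replacing each $\log A_i$ by $A_i$ and each Lie bracket by the commutator $uvu^{-1}v^{-1}$. By \eqref{eq:comm} and induction on $k$, we have $\log\pi(c_Y)\equiv Y\pmod{\Lie_{\geq k+1}}$. If $k\geq2$, then also $\PI(c_Y)=0$.

We construct words $w_2,w_3,\ldots$ with $\log\pi(w_k)\in\Lie_{\geq k}$ and $\PI(w_k)\in\Zpp\cdot\bl$. By \eqref{eq:lin} and \eqref{eq:cond}, we may take $w_2\coloneqq A_1^{\ell_1}\cdots A_K^{\ell_K}$. Suppose that $w_k$ is given. Since $[\log\mG]_k$ spans $\Lie_{\geq k}$ modulo $\Lie_{\geq k+1}$, there are integers $t>0$ and $s_Y$ with
\[
t\log\pi(w_k)+\sum_{Y\in[\log\mG]_k}s_Y\,Y\in\Lie_{\geq k+1}.
\]
Put $w_{k+1}\coloneqq w_k^t\prod_Yc_Y^{s_Y}$, with the factors in any order. Then $\log\pi(w_{k+1})\in\Lie_{\geq k+1}$ by \eqref{eq:prod}, and $\PI(w_{k+1})=t\cdot\PI(w_k)$. For $k\geq n$ we have $\Lie_{\geq k}=\{0\}$, so $\pi(w_k)=I$.
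\end{proof}

This completes the proofs of Theorems~\ref{thm:crit} and~\ref{thm:main}.

\begin{rmk}
Dong's version of Theorem~\ref{thm:crit}(ii) also gives a \emph{positive} word with value $I$ and Parikh image in $\Zpp\cdot\bl$. To obtain this in every class, apply Proposition~\ref{prop:main} to the elements $(A_i,e_i)$ of $\UT(n,\Q)\times(\Z^K/\Z\bl)$, where $e_i$ is the class of the $i$-th unit vector. They generate a group of polynomial growth, and the word from Lemma~\ref{lem:rel} is still a relation between them. So some non-empty positive word has value $(I,0)$, as required.
\end{rmk}

\section{Beyond nilpotent groups}

Proposition~\ref{prop:main} gives a saturation theorem that does not assume nilpotency.

\begin{cor}\label{cor:sat}
Let $G$ be a finitely generated group of subexponential growth, and let $M$ be a subsemigroup that generates $G$ as a group. If $M[G,G]=G$, then $M=G$.
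\end{cor}

\begin{proof}
Choose $A_1,\ldots,A_{K-1}\in M$ generating $G$ as a group, and then $A_K\in M$ with $A_1\cdots A_K\in[G,G]$. Appending a suitable product of commutators to the word $A_1\cdots A_K$ gives a word with value $I$ in which every generator has positive exponent sum. By Proposition~\ref{prop:main}, the semigroup generated by the $A_i$ is a group, and so it equals $G$.
\end{proof}

In a nilpotent group, any set that generates the abelianization generates the group. So Corollary~\ref{cor:sat} contains~\cite[Corollary~1]{Shafrir}. The growth hypothesis cannot be dropped, even for metabelian groups.

\begin{exmpl}
The matrices
\[
A_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
A_2=\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad
A_3=\begin{pmatrix}1/2&0\\0&1\end{pmatrix}
\]
satisfy the relation $A_1^2A_2A_1^{-1}A_3=I$, whose Parikh image is $(1,1,1)$. But all their products have non-negative entries, so none of them equals $A_1^{-1}$.
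\end{exmpl}

\appendix
\section{Proof of Corollary~\ref{cor:nilp}}\label{app}

\begin{proof}
Let $G$ be the given group. We use two classical facts~\cite[\S\S16--17]{KM}: the elements of finite order in $G$ form a normal subgroup $T$, and $G/T$ embeds in $\UT(n,\Z)$ for some $n$. To decide whether $A\in\mG$ belongs to $\mG_{inv}$, run two searches in parallel.

The first looks for a positive word over $\mG$ that contains $A$, together with a derivation from the defining relations that its value is $I$. It succeeds exactly when $A\in\mG_{inv}$.

The second runs through all $n$ and all homomorphisms $\rho\colon G\to\UT(n,\Z)$, which can be listed by testing the defining relations on tuples of matrices. Using Theorem~\ref{thm:main}, it looks for one with $\rho(A)\notin\rho(\mG)_{inv}$. If it succeeds, then $A\notin\mG_{inv}$. Conversely, suppose that $A\notin\mG_{inv}$, and take $\rho$ with kernel $T$. If $\rho(A)\in\rho(\mG)_{inv}$, then $Ah\in T$ for some $h\in\sgmG$. Hence $(Ah)^t=I$ for some $t\geq1$, which contradicts $A\notin\mG_{inv}$. So the second search succeeds exactly when $A\notin\mG_{inv}$.

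Thus $\mG_{inv}$ is computable, and this decides both problems.
\end{proof}

\end{document}
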